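\documentclass[prd,aps,preprint,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{QCD upper limits on the production of hidden-bottom pentaquark states
in electron-proton collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions for hidden-bottom pentaquarks $P_b$ at electron-ion colliders
rely on vector meson dominance (VMD). We derive two upper limits that do not
use it. The first follows from positivity of the inclusive bottom
photoproduction cross section and holds for any internal structure. At leading
twist, with the one-loop threshold correction and the CT18 gluon, it gives
$(2J+1)\Gamma(P_b\to\gamma p)\lesssim0.41$~keV for a mass of 11.12~GeV. The
benchmark VMD values are 0.76--7.6~keV. The second limit is derived at leading
order and involves the density of the $b\bar b$ pair at zero separation. For a
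Gaussian state with an rms separation of 0.5~fm, the benchmarks exceed it by
factors of 35--350. With a 5\% branching fraction to $\Upsilon(1S)p$, the
resonant cross section at EicC is at most about 6~fb for any structure and
1.5~fb for such a state, compared with the predicted 9.3--82~fb.
\end{abstract}
\maketitle

\section{Introduction}

The narrow $P_c$ states found by LHCb~\cite{LHCb} are the best evidence for
baryons with hidden heavy flavor. Many models of these states also predict
bottom partners $P_b$ near 11.1~GeV~\cite{Wu,KR1}. No weakly decaying hadron
observed so far is heavy enough to produce them, so they have to be made
directly. Formation in photon-proton collisions was proposed for the $P_c$ as a
way to separate resonances from kinematic effects~\cite{WLZ,KR2}, although the
GlueX measurements have not established a signal~\cite{GlueX}.

The reaction $\gamma p\to P_b\to\Upsilon p$ has been studied in
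Refs.~\cite{KR2,WHC,Cao,Paryev}. Xie, Cao, Liang and Chen~\cite{Xie} extended
these studies to electron-ion colliders with the eSTARlight generator. They
took a spin-$1/2$ state of mass 11.12~GeV and width 30--300~MeV, with
$\mathcal B(P_b\to\Upsilon p)=5\%$. They found 9.3--82~fb at the Chinese
collider EicC and 22--190~fb at the US collider EIC, and concluded that EicC is
well suited to the search.

These rates depend on the width $\Gamma(P_b\to\gamma p)$, which is obtained
from VMD by continuing an amplitude from $q^2=M_\Upsilon^2$ to $q^2=0$. That
step has been questioned on the grounds of off-shell form
factors~\cite{WuLeeZou}, bound-state dynamics~\cite{Xu} and fits to $J/\psi$
data~\cite{JPAC}. A recent coupled-channel model finds that the $P_c$ signals
are suppressed in photoproduction~\cite{Clymton}. For bottom there are no
near-threshold data, and we know of no earlier QCD limit on the photocoupling.

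In this paper we derive two such limits and convert them into limits on the
electroproduction cross section. The first uses the moment sum rules for heavy
flavor photoproduction of Novikov, Shifman, Vainshtein and
Zakharov~\cite{SVZ}. The second uses the light-front overlap
representation~\cite{DYW} and the Cauchy--Schwarz inequality, as in the
positivity bounds on generalized parton distributions~\cite{GPD}. A Schwarz
inequality was also applied to $X(3872)$ hadroproduction in
Ref.~\cite{Bignamini}. Our contribution is the resulting inequalities for
pentaquark formation, and the finding that the benchmark predictions violate
them. The limits are restrictive because a photon can produce $b\bar b$ at
11.12~GeV only on a gluon carrying about three quarters or more of the proton
momentum.

The inequalities are derived in Sec.~\ref{sec:theory} and evaluated in
Sec.~\ref{sec:num}. Section~\ref{sec:con} contains the conclusions.

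\section{Theoretical Framework}\label{sec:theory}

Let $W$ be the photon-proton c.m. energy and $z=W^2-m_p^2$. We write
$\sigma(z)$ for the real-photon cross section summed over all final states with
hidden or open bottom. For $n\ge2$ its moments, normalized at a point $z_1$,
are
\begin{equation}
S_n(z_1)=\int\frac{dz}{z}\Big(\frac{z_1}{z}\Big)^{n-1}\sigma(z).
\label{mom}
\end{equation}
We first show that each moment limits the observable rates, and then calculate
the moments.

In electron-proton scattering the photon flux is~\cite{Budnev}
\begin{equation}
\frac{d^2N}{dy\,dQ^2}=\frac{\alpha}{\pi yQ^2}
\Big[f(y)-\frac{m_e^2y^2}{Q^2}\Big],\qquad f(y)=1-y+\frac{y^2}{2},
\end{equation}
where $y=(z+Q^2)/s$, $s=4E_eE_p$ and $m_e^2y^2/(1-y)<Q^2<Q_c^2$. We use the cut
$Q_c^2=5$~GeV$^2$ of Ref.~\cite{Xie}. In this range we assume that the
virtual-photon cross section at fixed $W$ does not exceed the real-photon one,
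which is true of the parametrization used there. Replacing $y$ by $z/s$
increases the flux and enlarges the integration region. The $Q^2$ integral then
gives, up to terms of order $m_e^2/Q_c^2$,
\begin{equation}
d\sigma_{ep}\le F(z)\,\sigma(z)\frac{dz}{z},\qquad
F=\frac{\alpha}{\pi}\big[f\ell-(1-y)\big],\qquad
\ell=\ln\frac{Q_c^2(1-y)}{m_e^2y^2}.
\label{flux}
\end{equation}
For $y\le1/2$ one has $5/8\le f\le1$ and $\ell>17$. Differentiation gives
\begin{equation}
-\frac{d\ln F}{d\ln z}\le\frac{y(1-y)\ell+3f}{f\ell-1}
\le\frac{\ell/4+3}{5\ell/8-1}<1 .
\end{equation}
Hence $F(z)\le F(z_1)(z_1/z)^{n-1}$ for $z\le z_1\le s/2$. Because
$\sigma\ge0$, extending the integral beyond $z_1$ can only increase it, and so
\begin{equation}
\sigma_{ep}(z\le z_1)\le F(z_1)\,S_n(z_1).
\label{yield}
\end{equation}
No separation into signal and background has been made. Equation~(\ref{yield})
therefore holds for any line shape and any interference.

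A resonance $P$ of mass $M$, spin $J$ and width $\Gamma$ has the Breit--Wigner
cross section
\begin{equation}
\sigma_P=\frac{(2J+1)\pi}{k_\gamma^2}\,
\frac{\Gamma\,\Gamma_{\gamma p}/4}{(W-M)^2+\Gamma^2/4},
\label{BW}
\end{equation}
where all decay modes are summed, $k_\gamma=z/2W$ and
$\Gamma_{\gamma p}=\Gamma(P\to\gamma p)$. Since $dz/z=dW/k_\gamma$, a narrow
state has the area
\begin{equation}
S_P=\int\frac{dz}{z}\,\sigma_P
=\frac{\pi^2}{2k_\gamma^3}(2J+1)\Gamma_{\gamma p}.
\label{area}
\end{equation}
With $z_P=M^2-m_p^2$, positivity of the rest of the spectrum and
Eq.~(\ref{flux}) give
\begin{equation}
\sum_P\Big(\frac{z_1}{z_P}\Big)^{n-1}S_P\le S_n(z_1),\qquad
\sigma(ep\to eP)\le F(z_P)\,S_P .
\label{sum}
\end{equation}
In particular,
\begin{equation}
(2J+1)\,\Gamma_{\gamma p}\le\frac{2k_\gamma^3}{\pi^2}\,S_n(z_P).
\label{first}
\end{equation}
This is the first limit. By Eq.~(\ref{sum}), nearly degenerate states have to
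share it.

A finite width changes this little when Eq.~(\ref{BW}) is added incoherently to
a background, as in Ref.~\cite{Xie}. The weight $z^{1-n}k_\gamma^{-3}$ is convex
in $W$, and the Lorentzian is symmetric about $M$. By Jensen's inequality, the
interval $|W-M|<\Delta$ contributes at least
$S_P\,(2/\pi)\arctan(2\Delta/\Gamma)$ to $S_n(z_P)$. For $\Delta=0.7$~GeV this
is $0.98S_P$ or more at $\Gamma=30$~MeV, and $0.86S_P$ or more at
$\Gamma=300$~MeV.

We now calculate $S_n$. It has a part $S_n^b$, in which the photon couples to
the bottom quark, and a part $S_n^q$, in which it couples to light quarks. Their
interference vanishes in the inclusive cross section through order
$\alpha\alpha_s^2$~\cite{EN}. For even $n$, $S_n^b$ is a Taylor coefficient of
the forward Compton amplitude of the bottom current at zero photon energy. It is
therefore given by an operator expansion in $1/m$, where $m$ is the bottom quark
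mass~\cite{SVZ}. The partonic formula is needed only for these integrals, and we
do not assume that it describes $\sigma(z)$ near a resonance.

At leading twist and leading order,
$\sigma^b(z)=\int dx\,g(x)\,\hat\sigma(xz)$, where $g$ is the gluon distribution
of the proton and~\cite{SVZ,EN}
\begin{equation}
\hat\sigma(\hat s)=\sigma_0\,\tau\Big[\Big(1+\tau-\frac{\tau^2}{2}\Big)
\ln\frac{1+\beta}{1-\beta}-\beta(1+\tau)\Big],\qquad
\sigma_0=\frac{\pi\alpha\alpha_se_b^2}{2m^2}.
\label{born}
\end{equation}
Here $\tau=4m^2/\hat s$ and $\beta=\sqrt{1-\tau}$. Let $B_j=B(j,1/2)$ be the
Euler beta function. Integration by parts gives
\begin{equation}
\int_0^1d\tau\,\tau^{j-1}\ln\frac{1+\beta}{1-\beta}=\frac{B_j}{j},\qquad
\int_0^1d\tau\,\tau^{j-1}\beta=\frac{B_j}{2j+1}.
\end{equation}
Substituting $z=4m^2/(x\tau)$ in Eq.~(\ref{mom}), we find
\begin{gather}
S_n^b(z_1)=\sigma_0\,c_nK_nA_n\Big(\frac{z_1}{4m^2}\Big)^{n-1},\qquad
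A_n=\int_0^1dx\,x^{n-1}g(x),\label{Sb}\\
c_n=\frac{B_n}{n}+\frac{B_{n+1}}{n+1}-\frac{B_{n+2}}{2(n+2)}
-\frac{B_n}{2n+1}-\frac{B_{n+1}}{2n+3},
\end{gather}
where $K_n=1$ at leading order.

At large $n$ the moments are dominated by the partonic threshold, where the pair
is a color-octet ${}^1S_0$ state. The one-loop correction there is
known~\cite{MMP,KLMV}. We use the $\overline{\rm MS}$ scheme with the pole mass
and a common renormalization and factorization scale $\mu$. The soft and virtual
terms amount to a convolution of the Born cross section with
\begin{multline}
\delta(1-w)+\frac{\alpha_s}{\pi}\bigg\{
\Big[C_F\Big(\frac{\pi^2}{4}-5\Big)+C_A\Big(\frac52-\frac{\pi^2}{12}\Big)\Big]
\delta(1-w)\\
+2C_A\Big[\frac{\ln(1-w)}{1-w}\Big]_+
+C_A\Big(\ln\frac{4m^2}{\mu^2}-1\Big)\Big[\frac1{1-w}\Big]_+\bigg\},
\end{multline}
where $w$ is the squared mass of the pair divided by $\hat s$. The constant is
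the sum of the finite terms in Eq.~(62) and Table~1 of Ref.~\cite{MMP}. There is
also the Coulomb factor $1+(C_F-C_A/2)\pi\alpha_s/2\beta$.

Put $L=\ln n+\gamma_E$. At large $n$ the two plus distributions have the moments
$(L^2+\pi^2/6)/2$ and $-L$, and the Born average of $1/\beta$ is
$2\sqrt{n/\pi}$. With $C_F=4/3$ and $C_A=3$ this gives
\begin{equation}
K_n=1+\frac{\alpha_s}{\pi}\Big[3L\Big(L+1+\ln\frac{\mu^2}{4m^2}\Big)
+\frac56+\frac{7\pi^2}{12}-\frac{\pi^{3/2}}{6}\sqrt n\,\Big].
\label{K}
\end{equation}
One-loop terms that vanish as $n\to\infty$ are omitted.

The leading contribution to $S_n^q$ is the annihilation of a quark or antiquark
of the photon with one of the proton. Its cross section is
$\sigma_1\tau\beta(1+\tau/2)$, with $\sigma_1=2\pi\alpha_s^2/27m^2$~\cite{NDE}.
As this part is small, we cover the distributions at $\mu=1.3$~GeV by the
envelopes
\begin{equation}
xq^\gamma(x)\le\alpha e_q^2,\qquad
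\sum_qe_q^2\,x\,[q(x)+\bar q(x)]\le2.5\,(1-x)^3 .
\label{env}
\end{equation}
These are inputs. The first corresponds to $F_2^\gamma/\alpha\le0.44$, which
lies above the values measured at comparable scales~\cite{Nisius}. The same
change of variables as before gives
\begin{equation}
S_n^q(z_1)\le\sigma_1\Big[\frac{B_n}{2n+1}+\frac{B_{n+1}}{2(2n+3)}\Big]
\frac{15\,\alpha}{(n-1)^2n(n+1)(n+2)}\Big(\frac{z_1}{4m^2}\Big)^{n-1}.
\label{Sq}
\end{equation}
We neglect the much softer gluon content of the photon.

Equation~(\ref{first}) allows one state to exhaust the whole moment. An extended
state cannot do so, because the pair is created within a distance $1/m$. We now
use this fact to obtain a second limit. It applies to the bottom current, which
is the amplitude that $\Upsilon$ dominance is meant to describe. We work at
leading order in $\alpha_s$, in $\Lambda_{\rm QCD}/m$ and in the velocity of the
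bottom quarks in $P$.

In a light-front frame with $q^+=0$, the structure function
satisfies~\cite{DYW}
\begin{equation}
F_2\,\frac{dz}{z+Q^2}=\sum_{X\in dz}\Big|\langle X|\sum_ie_i\,
e^{i\bm q_\perp\cdot\bm b_i}|p\rangle\Big|^2,
\end{equation}
where $\bm b_i$ are the transverse positions of the quarks and the internal
states have unit norm. As $Q^2\to0$, $F_2\to Q^2\sigma/4\pi^2\alpha$. The term
of order zero in $\bm q_\perp$ vanishes because the pair is neutral. The linear
term gives
\begin{equation}
\sigma^b(z)\frac{dz}{z}=4\pi^2\alpha\,\frac14\sum_{\lambda,\lambda_p}
\sum_{X\in dz}\big|\langle X|D_\lambda|p,\lambda_p\rangle\big|^2,\qquad
D_\lambda=e_b\,\bm\epsilon_\lambda\cdot\bm r_\perp ,
\label{dip}
\end{equation}
where $\bm r$ is the $b\bar b$ separation, and $\lambda$ and $\lambda_p$ are the
photon and proton helicities.

At leading order the pair in the proton comes from the splitting of one gluon.
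Let $\Psi_{\lambda'a}(x,\xi)$ be the amplitude for a gluon with momentum
fraction $x$, helicity $\lambda'$ and color $a$. The label $\xi$ collects its
transverse momentum and all spectator variables, so that
$\sum_{\lambda'a}\int d\xi\,|\Psi_{\lambda'a}|^2=g(x)$. The state
$D_\lambda|p\rangle$ then has the wave function
\begin{equation}
\sum_{\lambda'a}\Psi_{\lambda'a}(x,\xi)\,h_{\lambda\lambda'a}(\bm k),
\end{equation}
where $\bm k$ is the relative momentum of the pair, with measure
$d^3k/(2\pi)^3$.

The function $h$ varies on the scale $m$ and does not depend on the final state
$X$. We may thus normalize it by taking $X$ to consist of free partons, for
which Eq.~(\ref{dip}) must reproduce Eq.~(\ref{born}). At $k\ll m$ the pair is a
${}^1S_0$ octet of color $a$. Exactly one gluon helicity $\lambda'$ contributes
for each $\lambda$, with a constant amplitude $h_0$. Using
$\hat\sigma\to\sigma_0k/m$ and $\hat s=4(m^2+k^2)$, we obtain
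\begin{equation}
4\pi^2\alpha\,\frac{|h_0|^2}{2}\,\frac{k^2dk}{2\pi^2}
=\frac{2\sigma_0k^2dk}{m^3},\qquad\text{so that}\qquad
4\pi^2\alpha|h_0|^2=\frac{8\pi^2\sigma_0}{m^3}.
\label{h0}
\end{equation}

Next take $X=P$. Let $\psi_a(x,\xi)$ be the ${}^1S_0$ octet component of its
wave function at $\bm r=0$, where $x$ is now the momentum fraction of the pair.
Since $h$ is constant over the momenta present in $P$,
\begin{equation}
\langle P|D_\lambda|p\rangle
=h_0\sum_a\int dx\,d\xi\;\psi_a^*(x,\xi)\,\Psi_{\lambda'a}(x,\xi).
\end{equation}
We define
\begin{equation}
\rho_8=\sum_a\int dx\,d\xi\,|\psi_a|^2,\qquad
\langle x^{1-n}\rangle=\frac1{\rho_8}\sum_a\int dx\,d\xi\;x^{1-n}|\psi_a|^2 .
\end{equation}
The quantity $\rho_8$ is the octet ${}^1S_0$ decay matrix element of
nonrelativistic QCD~\cite{BBL}. It cannot exceed the total probability density
$\rho_0$ for the two quarks to coincide. Inserting $1=x^{(1-n)/2}x^{(n-1)/2}$
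and applying the Cauchy--Schwarz inequality gives
\begin{equation}
|\langle P|D_\lambda|p,\lambda_p\rangle|^2\le|h_0|^2\,\rho_8\,
\langle x^{1-n}\rangle\int dx\,x^{n-1}g_{\lambda'/\lambda_p}(x),
\end{equation}
where $g_{\lambda'/\lambda_p}$ is the gluon distribution at fixed helicities.

Each pair $(\lambda,\lambda_p)$ populates a single spin projection of $P$.
Parity gives $g_{\lambda'/+}+g_{\lambda'/-}=g$, so the helicity average of the
last integral is $A_n/2$. Together with Eqs.~(\ref{dip}) and (\ref{h0}), this
yields the second limit,
\begin{equation}
S_P^b\le\frac{4\pi^2\sigma_0}{m^3}\,\rho_8\,\langle x^{1-n}\rangle\,A_n .
\label{second}
\end{equation}
If $\rho_8\langle x^{1-n}\rangle$ depends on the spin projection, its largest
value is meant. Nothing has been assumed about the light quarks in either
baryon.

The light-quark current can be restored as follows. Setting $e_b=0$ leaves a
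positive cross section, so Eq.~(\ref{sum}) gives $S_P^q\le S_n^q(z_P)$. The
triangle inequality for the helicity amplitudes then gives
\begin{equation}
\sqrt{S_P}\le\sqrt{S_P^b}+\sqrt{S_n^q(z_P)}
\label{tri}
\end{equation}
for any relative phase of the two currents.

\section{Numerical results}\label{sec:num}

All of our numbers are evaluations of the closed formulas above. We take
$M=11.12$~GeV and the pole mass $m=4.78$~GeV~\cite{PDG}. Then
$z_P=122.8$~GeV$^2$, $k_\gamma=5.52$~GeV and $z_P/4m^2=1.343$. By
Eq.~(\ref{area}), an area of 1~pb corresponds to
$(2J+1)\Gamma_{\gamma p}=87.6$~eV.

For $n=10$ the logarithms in Eq.~(\ref{K}) cancel at $\mu=1.37$~GeV. We
therefore work at $\mu=1.3$~GeV, the input scale of the CT18 NNLO
fit~\cite{CT18}. With $\alpha_s=0.38$ one has $\sigma_0=8.25$~nb and
$\sigma_1=573$~nb. The central CT18 gluon can be written as
\begin{equation}
xg(x)=2.690\,x^{0.531}(1-x)^{3.148}\sum_{j=0}^3p_j\,x^{j/2},
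\end{equation}
where $p_j=(10.345,\,-39.014,\,51.055,\,-21.386)$. Its moments are
$A_n=2.690\sum_jp_jB(n-0.469+j/2,\,4.148)$, and its momentum fraction is
$A_2=0.385$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline\hline
$n$ & $c_n$ & $A_n$ & $K_n$ & $S_n^b$ (pb) & $S_n^q$ (pb) &
limit on $(2J+1)\Gamma_{\gamma p}$ (keV)\\
\hline
4  & 0.1541 & $2.15\times10^{-2}$ & 0.84 & 55.7 & 19.5 & 6.6\\
6  & 0.0785 & $5.00\times10^{-3}$ & 0.99 & 14.0 & 2.6  & 1.45\\
8  & 0.0488 & $1.83\times10^{-3}$ & 1.16 & 6.73 & 0.75 & 0.65\\
10 & 0.0338 & $8.29\times10^{-4}$ & 1.33 & 4.37 & 0.32 & 0.41\\
\hline\hline
\end{tabular}
\caption{Moments at $z_1=z_P$ from Eqs.~(\ref{Sb}) and (\ref{Sq}), and the
structure-independent limit of Eq.~(\ref{first}).}
\label{t1}
\end{table}

We begin with the first limit, which is shown in Table~\ref{t1}. It improves
with $n$. We stop at $n=10$, because the moments resolve energies of order $m/n$
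and power corrections grow with $n\Lambda_{\rm QCD}/m$. The result is
\begin{equation}
(2J+1)\,\Gamma(P_b\to\gamma p)\lesssim0.41~\text{keV}.
\label{num1}
\end{equation}
For comparison, VMD in the form of Refs.~\cite{Cao,Xie} gives
\begin{equation}
\Gamma_{\gamma p}=\frac{3\Gamma(\Upsilon\to e^+e^-)}{\alpha M_\Upsilon}
\frac{k_\gamma}{k_\Upsilon}\,\Gamma_{\Upsilon p}
=2.54\times10^{-4}\,\Gamma_{\Upsilon p},
\label{vmd}
\end{equation}
where $k_\Upsilon=1.27$~GeV is the decay momentum and
$\Gamma(\Upsilon\to e^+e^-)=1.34$~keV. The narrow and wide benchmarks of
Ref.~\cite{Xie} have $(2J+1)\Gamma_{\gamma p}=0.76$ and 7.6~keV. Allowing for
their finite widths, they exceed the limit by factors of at least 1.8 and 16.
The spin-$3/2$ state of Ref.~\cite{KR2}, with $\Gamma=39$~MeV and a branching
fraction of 10\%, has 2.6~keV and exceeds it by a factor of 6. In general,
Eq.~(\ref{vmd}) is compatible with Eq.~(\ref{num1}) only if
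$(2J+1)\Gamma_{\Upsilon p}\lesssim1.6$~MeV.

The positivity argument is exact, but the value of $S_n$ is not. It scales as
$m^{-2n}$, so a shift of $m$ by $\mp0.06$~GeV changes $S_{10}$ by $+29\%$ or
$-22\%$. The gluon at large $x$ is poorly known, and we have not propagated the
errors of the fit. The central CT18 gluon is a hard one: a shape
$xg\propto(1-x)^5$ with the same momentum fraction would lower $S_{10}^b$ by a
factor of 6.5. Higher orders and power corrections have not been calculated. A
factor of 1.8 is within these uncertainties, so the first limit alone does not
exclude the narrow benchmark. The conflict with the wide benchmark is much
larger, and is already a factor of 4.5 at $n=6$.

We turn to the second limit. For slow quarks $x\simeq(2m+P_z)/M$, where $\bm P$
is the total momentum of the pair in the rest frame of the pentaquark. To second
order,
\begin{equation}
\langle x^{-9}\rangle\simeq\Big(\frac{M}{2m}\Big)^9
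\Big[1+\frac{15\langle\bm P^2\rangle}{4m^2}\Big],
\end{equation}
which is 4.5 for $\langle\bm P^2\rangle=1$~GeV$^2$. Equation~(\ref{second}) with
$n=10$ becomes
\begin{equation}
(2J+1)\,\Gamma^b_{\gamma p}\lesssim1.08~\text{keV}\times
\frac{\rho_8}{\text{GeV}^3}\,\frac{\langle x^{-9}\rangle}{5},
\label{num2}
\end{equation}
and we set $\langle x^{-9}\rangle=5$ below. The narrow benchmark then requires
$\rho_8\gtrsim0.7$~GeV$^3$, and the wide one $\rho_8\gtrsim7$~GeV$^3$. The
density at the origin in the $\Upsilon(1S)$ is 0.52~GeV$^3$ for the
Buchm\"uller--Tye potential~\cite{EQ}. Even the narrow benchmark thus needs an
octet pair, whose Coulomb force is repulsive, to be denser than the ground state
of bottomonium.

As an illustration, a Gaussian distribution with rms separation $R$ has
$\rho_0=(3/2\pi R^2)^{3/2}$. This is 0.094~GeV$^3$ for a compact state with
$R=0.3$~fm, and 0.020~GeV$^3$ for $R=0.5$~fm. Using only $\rho_8\le\rho_0$, the
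VMD widths exceed Eq.~(\ref{num2}) by factors of 7.5--75 and 35--350,
respectively. In a $\Sigma_bB$ molecule the spins and colors of the two heavy
quarks are uncorrelated. Then $\rho_8=(1/4)(8/9)\rho_0$, and the factors grow by
a further 4.5.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|}
\hline\hline
 & $(2J+1)\Gamma^b_{\gamma p}$ & $(2J+1)\Gamma_{\gamma p}$ &
 EicC & EIC & $N_{\ell\ell}$\\
 & (keV) & (keV) & (fb) & (fb) & \\
\hline
VMD, $\Gamma=300$~MeV~\cite{Xie} & 7.6  & 7.6  & 82  & 190 & 200\\
VMD, $\Gamma=30$~MeV~\cite{Xie}  & 0.76 & 0.76 & 9.3 & 22  & 23\\
\hline
Limit, any structure           & 0.38  & 0.41  & 6.1  & 14  & 15\\
Limit, $R=0.3$~fm              & 0.10  & 0.24  & 3.5  & 8.1 & 8.5\\
Limit, $R=0.5$~fm              & 0.022 & 0.10  & 1.5  & 3.4 & 3.6\\
Limit, $\Sigma_bB$, $R=0.5$~fm & 0.005 & 0.057 & 0.84 & 1.9 & 2.0\\
\hline\hline
\end{tabular}
\caption{Radiative widths and cross sections of
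$ep\to eP_b\to e\Upsilon(1S)p$ for $\mathcal B(P_b\to\Upsilon p)=5\%$. The last
three rows use Eqs.~(\ref{num2}) and (\ref{tri}). $N_{\ell\ell}$ is the expected
number of dilepton events in 50~fb$^{-1}$ at EicC with full acceptance.}
\label{t2}
\end{table}

Finally we give the collider rates, using the beam energies of Ref.~\cite{Xie}.
These are $3.5\times20$~GeV for EicC and $18\times275$~GeV for the EIC, for
which $F(z_P)=0.0260$ and 0.0599. The normalization can be checked by inserting
the narrow VMD benchmark into the second inequality of Eq.~(\ref{sum}). This
gives 11 and 26~fb in the $\Upsilon p$ channel, slightly above the published 9.3
and 22~fb, as it should be.

Table~\ref{t2} lists the limits. The cross sections scale linearly with
$\mathcal B(P_b\to\Upsilon p)$, and the event numbers use a combined $e^+e^-$
and $\mu^+\mu^-$ branching fraction of 4.9\%. Summed over all decay modes, the
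structure-independent limit is 0.12~pb at EicC and 0.28~pb at the EIC. Thus at
most about $6\times10^3$ pentaquarks are formed in 50~fb$^{-1}$ at EicC.
Ref.~\cite{Cao} estimated $5\times10^4$ events in the $\Upsilon p$ channel
alone.

Interference with the background cannot restore a large rate. By
Eq.~(\ref{yield}), all bottom production with $W<11.3$~GeV together amounts to
at most about 0.16~pb at EicC and 0.37~pb at the EIC.

The position of the signal in rapidity is fixed by kinematics. For a quasi-real
photon the $P_b$ has rapidity $\ln(2E_p/M)$, which is 1.28 at EicC and 3.90 at
the EIC. The $\Upsilon$ lies within
$\operatorname{arsinh}(k_\Upsilon/M_\Upsilon)=0.13$ of this value. The more
central kinematics of EicC noted in Ref.~\cite{Xie} therefore remains an
advantage, while the area of the peak is limited by Table~\ref{t2}.

\section{Conclusion}\label{sec:con}

We have derived two upper limits on the photocoupling of hidden-bottom
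pentaquarks, Eqs.~(\ref{first}) and (\ref{second}), and a limit on the
electroproduction rate for arbitrary line shapes, Eq.~(\ref{yield}). The first
limit needs no model of the pentaquark. It lies more than an order of magnitude
below the wide VMD benchmark. It also lies below the narrow benchmark, but not
by more than its own uncertainty. The second limit is a leading-order result
that depends on the density and momentum of the heavy pair. It shows that the
narrow benchmark would need a pair about as dense as in the $\Upsilon(1S)$, or
denser.

For a Gaussian state with an rms $b\bar b$ separation of 0.5~fm or more and a
5\% branching fraction, the limits allow about four dilepton events or fewer in
50~fb$^{-1}$ at EicC, before acceptance. Identifying such a state in this
channel would require considerably more luminosity than the VMD rates suggest.
Open-bottom decay modes are less restricted and deserve further study.

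These results do not bear on the existence of the $P_b$ states. We make no claim
for the $P_c$, for which the expansion in the quark mass is not reliable at the
required values of $n$. The numerical limits can be sharpened with the complete
one-loop moments and a better determination of the gluon at large $x$.

\end{document}
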